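\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\IRS}{IRS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Perfect kernels and invariant random subgroups\\ of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
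\maketitle

\begin{abstract}
Let $G=F\wr\Gamma$, with $F$ a nontrivial finite group and $\Gamma$ countably infinite. When $\Gamma$ is virtually polycyclic of Hirsch length $h$, we find the perfect kernel of the space of subgroups of $G$ and show that the Cantor-Bendixson rank is $\omega^h$. For arbitrary $\Gamma$ we study the simplex of invariant random subgroups carried by the perfect kernel, a problem left open by Bowen, Grigorchuk and Kravchenko. We decide when it is a Bauer simplex for all $F$ and $\Gamma$, and when it is a Poulsen simplex for all nonabelian $F$. For abelian $F$ it is Poulsen whenever $\Gamma$ is a finitely generated free product. We also give a necessary condition in the abelian case, and an example showing that it is not sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

The subgroups of a countable group $G$ form a compact space $\Sub(G)\subset\{0,1\}^G$, on which $G$ acts by conjugation. An invariant probability measure for this action is called an \emph{invariant random subgroup}, or IRS \cite{AGV14}. These measures have been studied for higher rank lattices \cite{SZ94}, for free groups \cite{Bo15} and for many other groups. For wreath products, Kechris and Quorning \cite{KQ18} constructed large families of them. Levit and Lubotzky \cite{LL19} proved that every IRS of a wreath product of finitely generated abelian groups is a limit of finite index ones.

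Deleting isolated points transfinitely often produces the derived sets $\Sub(G)^{(\alpha)}$. They stabilize at the \emph{perfect kernel} $\cK(G)$, and the first ordinal at which they do so is the \emph{Cantor-Bendixson rank} $r_{CB}(G)$. These invariants are known for certain branch groups \cite{SW18}, and for many groups acting on trees or hyperbolic spaces \cite{AG23}. We write $\IRS(G)$ for the simplex of all IRS's with the weak* topology, and $\IRS_*(G)$ for the closed face of those supported on $\cK(G)$. The extreme points are the ergodic measures. A metrizable simplex is \emph{Bauer} if its extreme points form a closed set. It is \emph{Poulsen} if they form a dense set and there are at least two of them.

From now on $F$ is a nontrivial finite group, $\Gamma$ is a countably infinite group, and
\[
N=\bigoplus\nolimits_\Gamma F,\qquad G=F\wr\Gamma=N\rtimes\Gamma ,
\]
with projection $\pi:G\to\Gamma$. For $F=(\Z/p\Z)^n$ and $\Gamma=\Z$, Bowen, Grigorchuk and Kravchenko \cite{BGK15} proved that $\cK(G)=\Sub(N)$, that $r_{CB}(G)=\omega$, and that $\IRS_*(G)$ is Poulsen. For general $F$ and $\Gamma$ they showed that the $\Gamma$-invariant measures on $\Sub(N)$ form a Bauer simplex if $\Gamma$ has property (T), and a Poulsen simplex otherwise. They left open the structure of $\IRS_*(F\wr\Gamma)$.

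Our first result extends their computation of the kernel and the rank.

\begin{theorem}\label{thm:CB}
Let $\Gamma$ be virtually polycyclic of Hirsch length $h\ge1$. Then
\[
\cK(G)=\{H\le G:\ [\Gamma:\pi(H)]=\infty\}\qquad\text{and}\qquad r_{CB}(G)=\omega^h .
\]
\end{theorem}

The closest earlier work besides \cite{BGK15} is that of Cornulier \cite{Co11}, who computed ranks in the space of \emph{normal} subgroups of metabelian groups. Our lower bound adapts his use of residual finiteness. The upper bound refines P.~Hall's leading term argument \cite{Ha54}.

To state the results on $\IRS_*(G)$, let $\cS(\Gamma)$ be the closure in $\Sub(\Gamma)$ of the set of infinite index subgroups. It is that set itself if $\Gamma$ is finitely generated, and all of $\Sub(\Gamma)$ otherwise. Let $\IRS_\infty(\Gamma)$ be the simplex of IRS's supported on $\cS(\Gamma)$. Call $\Gamma$ \emph{IRS-rigid} if $\IRS_\infty(\Gamma)=\{\delta_1\}$, where $\delta_1$ is the point mass at the trivial subgroup. Examples are $\Z$, the infinite dihedral group $D_\infty$ and, by \cite{SZ94}, $\mathrm{SL}_3(\Z)$.

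\begin{theorem}\label{thm:P}
\begin{enumerate}
\item[(a)] If $\Gamma$ is IRS-rigid and does not have property (T), then $\IRS_*(G)$ is Poulsen. For nonabelian $F$ the converse holds.
\item[(b)] If $F$ is abelian and $\Gamma$ is a free product of two nontrivial finitely generated groups, then $\IRS_*(G)$ is Poulsen.
\item[(c)] If $F$ is abelian and $\IRS_*(G)$ is Poulsen, then $\Gamma$ does not have property (T) and the ergodic measures are dense in $\IRS_\infty(\Gamma)$.
\item[(d)] The converse of (c) is false: there is a locally finite group $\Gamma$ such that $\IRS_\infty(\Gamma)$ is Poulsen and $\IRS_*((\Z/2\Z)\wr\Gamma)$ is not.
\end{enumerate}
\end{theorem}

Thus the lamplighter group over a free group of rank two has a Poulsen simplex exactly when its lamps are abelian. Parts (b) and (c) together recover Bowen's theorem \cite{Bo15} that $\IRS_\infty(\Gamma)$ is Poulsen for nonabelian free groups of finite rank.

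For the Bauer property we have a criterion valid for all $F$ and $\Gamma$. Let $A=F/[F,F]$, and let $\Gamma$ act on the compact abelian group $\widehat A^{\,\Gamma}$ by the left shift.

\begin{definition}
A \emph{finitary pair} $(\Lambda,X)$ consists of a subgroup $\Lambda\le\Gamma$ and a closed $\Lambda$-invariant subgroup $X\le\widehat A^{\,\Gamma}$ such that $(1-\lambda)X$ is finite for every $\lambda\in\Lambda$. For $Q\subset\Lambda$ put $[X,Q]=\sum_{\lambda\in Q}(1-\lambda)X$. An \emph{obstruction} is a $\Gamma$-invariant probability measure on the triples $(\Lambda,X,w)$ such that $(\Lambda,X)$ is finitary, $[\Gamma:\Lambda]=\infty$ and $0\ne w\in[X,\Lambda]$.
\end{definition}

\begin{theorem}\label{thm:B}
$\IRS_*(G)$ is Bauer if and only if $\Gamma$ has property (T) and there is no obstruction. In particular:
\begin{enumerate}
\item[(a)] if $F$ is perfect, it is Bauer if and only if $\Gamma$ has property (T);
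\item[(b)] if $F$ is not perfect and $\Gamma$ is residually finite, it is Bauer if and only if $\Gamma$ has property (T) and is IRS-rigid.
\end{enumerate}
\end{theorem}

So the dichotomy which holds on $\Sub(N)$ does not extend to the perfect kernel. For example, $\IRS_*(G)$ is neither Bauer nor Poulsen when $F=\Z/2\Z$ and $\Gamma$ is the property (T) group $\mathrm{SL}_3(\Z)\times\Z/2\Z$. For the groups of Theorem \ref{thm:CB} we obtain the following.

\begin{corollary}\label{cor:poly}
Let $\Gamma$ be infinite and virtually polycyclic. Then $\IRS_*(G)$ is never Bauer, and it is Poulsen if and only if $\Gamma$ is isomorphic to $\Z$ or $D_\infty$.
\end{corollary}

One case remains incomplete. For abelian $F$ we do not have a necessary and sufficient condition for the Poulsen property. Part (d) of Theorem \ref{thm:P} rules out the natural candidate, but we do not know whether the converse of (c) holds for finitely generated $\Gamma$.

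\subsection{Plan of the paper}

In \S\ref{sec:prelim} we fix notation and exhibit a large part of $\cK(G)$. In \S\ref{sec:measures} we describe the IRS's of $G$ and identify $\IRS_*(G)$. Theorem \ref{thm:P} and Corollary \ref{cor:poly} are proved in \S\ref{sec:P}, and Theorem \ref{thm:B} in \S\ref{sec:B}. Theorem \ref{thm:CB} is proved in \S\ref{sec:CB}, which uses only \S\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Let $F_\gamma\le N$ be the copy of $F$ at $\gamma\in\Gamma$, and write $x_\gamma$ for its elements. For $T\subset\Gamma$ put $N_T=\bigoplus_{\gamma\in T}F_\gamma$. We have $gF_\gamma g^{-1}=F_{\pi(g)\gamma}$ for $g\in G$. Cosets are right cosets $\Lambda\gamma$. Commutator subgroups are denoted by a prime, so $G/N'=A\wr\Gamma$. Abelian lamp groups are written additively, and their characters take values in $\mathbb R/\Z$.

We use two facts from the work of Glasner and Weiss \cite{GW97}; for the second see also \cite{CW80} and \cite[\S4]{BGK15}.
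\begin{itemize}
\item[(GW1)] If $\Gamma$ has property (T) and acts continuously on a compact metrizable space, then the set of ergodic invariant probability measures is closed.
\item[(GW2)] If $\Gamma$ does not have property (T), then it has a weakly mixing probability measure preserving action on a space $(\Omega,m)$ with sets $\Omega_k$ of measure $1/2$ such that $m(\gamma\Omega_k\triangle\Omega_k)\to0$ for each $\gamma$.
\end{itemize}
Suppose that in a simplex the midpoint of any two extreme points is a limit of extreme points. Then the closure of the extreme points is convex, so by the Krein-Milman theorem they are dense.

\begin{lemma}\label{lem:kernel}
If $\pi(H)\in\cS(\Gamma)$, then $H\in\cK(G)$.
\end{lemma}
\begin{proof}
The group $H$ is a limit of its finitely generated subgroups, and their projections have infinite index. As $\cK(G)$ is closed, we may assume that $H$ is finitely generated and that $\Lambda=\pi(H)$ has infinite index. Then $H\le N_S\rtimes\Lambda$ for a finite union $S$ of cosets of $\Lambda$. Let $T$ range over the unions of cosets disjoint from $S$. The map $T\mapsto HN_T$ embeds a Cantor set in $\Sub(G)$, and its image contains $H$.
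\end{proof}

\begin{lemma}\label{lem:density}
Let $\mu\in\IRS(G)$ and $g\in G$. Let $T\subset\Gamma$ be the increasing union of finite sets $T_k$. For almost every $H$ containing $g$, the set
\[
D=\{n\in N_T:\ ngn^{-1}\in H\}
\]
has positive density: $\lim_k|D\cap N_{T_k}|/|N_{T_k}|>0$. In particular $D$ generates a finite index subgroup of $N_T$.
\end{lemma}
\begin{proof}
The ratio is the conditional probability of the event $\{g\in H\}$ given the $N_{T_k}$-invariant sets. By the reverse martingale theorem it converges almost everywhere to the conditional probability given the $N_T$-invariant sets, which is positive almost everywhere on that event. A subgroup of infinite index has density zero.
\end{proof}

\section{Conjugation-invariant measures}\label{sec:measures}

We first reduce most questions to abelian lamps. The argument is of the double commutator type used for IRS's by Zheng \cite{Zh19}.

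\begin{theorem}\label{thm:comm}
Let $\mu\in\IRS(G)$. Almost every $H$ with $|\pi(H)|\ge3$ contains $N'$. If $F$ is perfect, almost every $H$ with $\pi(H)\neq1$ contains $N$.
\end{theorem}
\begin{proof}
Let $B(H)=\{\gamma:F'_\gamma\not\le H\}$. The map $B$ is $\Gamma$-equivariant, and an invariant random finite subset of an infinite group is empty. So it suffices to show that $B(H)$ is almost surely finite on the events in question.

We start with an observation:
\begin{itemize}
\item[$(*)$] If $P$ has finite index in $N_T$, then $F'_\gamma\le P'$ for all but finitely many $\gamma\in T$.
\end{itemize}
Indeed, we may take $P$ normal. There are finitely many homomorphisms $F\to N_T/P$. So for all but finitely many $\gamma\in T$ there are two further points $\beta,\beta'\in T$ giving the same homomorphism as $\gamma$. Then $P$ contains $x_\gamma x_\beta^{-1}$ and $y_\gamma y_{\beta'}^{-1}$, whose commutator is $[x,y]_\gamma$.

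Fix $g_1,g_2\in G$ such that $1$, $a_1=\pi(g_1)$ and $a_2=\pi(g_2)$ are distinct. A graph of bounded degree has a proper colouring with finitely many colours. Hence $\Gamma$ is a finite union of sets $T$ for which $T,a_1T,a_2T$ are pairwise disjoint. Fix such a $T$, and suppose $g_1,g_2\in H$. Let $P_i$ be the projection of $H\cap(N_T\times N_{a_iT})$ to $N_T$. If $n\in N_T$ and $ng_in^{-1}\in H$, then $n\cdot g_in^{-1}g_i^{-1}\in H$, so $n\in P_i$. By Lemma \ref{lem:density}, $P_i$ almost surely has finite index. Disjointness gives $[P_1,P_2]\le H$. By $(*)$ applied to $P_1\cap P_2$, the set $B(H)\cap T$ is finite. There are countably many pairs $g_1,g_2$, so the first claim follows.

Now let $F$ be perfect, and fix $g$ with $a=\pi(g)\ne1$. Cover $\Gamma$ by finitely many sets $T$ with $T\cap aT=\emptyset$, and fix one of them. Suppose $g\in H$, and let $D$ be as in Lemma \ref{lem:density}, of density $\rho>0$. The projection $P$ of $H\cap(N_T\times N_{aT})$ to $N_T$ has finite index and normalizes $H\cap N_T$. By $(*)$, $F_\gamma\le P$ for all $\gamma$ in a cofinite subset $T^*$ of $T$. For these $\gamma$ the group $L_\gamma=H\cap F_\gamma$ is normal in $F_\gamma$.

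Let $\sigma$ be conjugation by $g$. For $n\in D$ we have $n\sigma(n)^{-1}\in H$. If $n,nu,m,mu\in D$, it follows that $H$ contains $u\sigma(nu^{-1}n^{-1})$ and $u\sigma(mu^{-1}m^{-1})$. Hence
\[
z=mum^{-1}nu^{-1}n^{-1}\in H\cap N_T .
\]
For $\gamma\in T^*$ we get $[z,F_\gamma]\le L_\gamma$, so the $\gamma$-coordinate of $z$ is central in $F_\gamma/L_\gamma$.

Choose $n,m,u$ independently and uniformly in $N_{T_k}$. By two applications of Cauchy-Schwarz, $n,nu,m,mu\in D$ with probability at least $\rho^4-o(1)$. On the other hand, for $\gamma\in B(H)\cap T^*$ the group $F_\gamma/L_\gamma$ is nontrivial and perfect, so it contains a noncentral commutator. For such $\gamma\in T_k$ the $\gamma$-coordinate of $z$ is therefore noncentral with probability at least $|F|^{-3}$, independently over $\gamma$. Thus $B(H)\cap T^*$ is finite.
\end{proof}

Suppose next that $F=A$ is abelian, so that $\widehat N=\widehat A^{\,\Gamma}$. We use the usual description of subgroups by cocycles; compare \cite{BGK15,LL19}. Attach to $H\le G$ the pair
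\[
\Lambda=\pi(H),\qquad X=(H\cap N)^\perp .
\]
Then $\widehat X=N/(H\cap N)$. The subgroups with a given pair correspond to the cocycles $c:\Lambda\to\widehat X$, by $H=\{n\lambda:n|_X=c(\lambda)\}$. Conjugation by $n\in N$ preserves the pair and adds $(1-\lambda)n|_X$ to $c(\lambda)$.

If the pair is finitary, let $W=[X,\Lambda]$, viewed as a countable discrete group. For $v$ in the compact group $\widehat W$, let $H^v$ be the subgroup obtained by adding to $c(\lambda)$ the character
\[
x\mapsto v\big((1-\lambda^{-1})x\big)
\]
of $X$. This is a continuous action of $\widehat W$ on the subgroups with pair $(\Lambda,X)$. The restriction map $N\to\widehat W$ has dense image, and $H^{n|_W}=nHn^{-1}$.

\begin{proposition}\label{prop:abelian}
Let $F$ be abelian and $\mu\in\IRS(G)$. The pair of almost every $H$ is finitary. If $H$ has law $\mu$ and $v\in\widehat W$ is then chosen by Haar measure, $H^v$ also has law $\mu$.
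\end{proposition}
\begin{proof}
For $g\in H$ with $\pi(g)=\lambda$ we have $ngn^{-1}\in H$ if and only if $(1-\lambda)n\in H$. By Lemma \ref{lem:density} these $n$ almost surely form a finite index subgroup of $N$. So $1-\lambda$ has finite image on $N/(H\cap N)$, and dually $1-\lambda^{-1}$ has finite image on $X$.

Disintegrate $\mu$ over the pair $(\Lambda,X)$. The conditional measures are $N$-invariant. By density and continuity they are $\widehat W$-invariant.
\end{proof}

We return to general $F$.

\begin{proposition}\label{prop:star}
An IRS belongs to $\IRS_*(G)$ if and only if $\pi(H)\in\cS(\Gamma)$ almost surely. If $\Gamma$ is finitely generated, this is also equivalent to $[G:H]=\infty$ almost surely.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:kernel} we may assume that $\Gamma$ is finitely generated. Then finite index subgroups of $G$ are isolated. It remains to show that almost every $H$ for which $\Lambda=\pi(H)$ has finite index is itself of finite index. By Theorem \ref{thm:comm} we may assume that $F$ is abelian. Since $\Lambda$ is finitely generated and $(\Lambda,X)$ is finitary, the $\Lambda$-fixed points have finite index in $X$. They are functions on the finite set $\Lambda\backslash\Gamma$. So $X$ is finite, and $H\cap N$ has finite index in $N$.
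\end{proof}

Finally we treat the measures supported on $\Sub(N)$. They form a closed face $\IRS(G;N)$ of $\IRS_*(G)$, which contains $\delta_1$ and $\delta_N$.

\begin{lemma}\label{lem:base}
A $G$-ergodic invariant probability measure on $\Sub(N)$, or on $\Sub(N)^2$, is $\Gamma$-ergodic.
\end{lemma}
\begin{proof}
Let $E$ be $\Gamma$-invariant and $n\in N$. Approximate $E$ within $\eps$ by a set $E'$ which depends only on intersections with $N_U$, for a finite $U$. Choose $\gamma$ with $\gamma U\cap\supp n=\emptyset$. Then $\gamma E'$ is $n$-invariant and approximates $E$ within $\eps$. So $nE\triangle E$ is null.
\end{proof}

\begin{proposition}\label{prop:base}
$\IRS(G;N)$ is Bauer if $\Gamma$ has property (T), and Poulsen otherwise.
\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{lem:base} and (GW1). For the second we use the construction of \cite[\S4]{BGK15}, taking care of invariance under $N$. Let $\mu_1,\mu_2\in\IRS(G;N)$ be ergodic, and let $(H_1,H_2)$ be distributed according to a $G$-ergodic joining of them. With the notation of (GW2), choose $\xi\in\Omega$ independently and put $J=\{\gamma:\xi\in\gamma\Omega_k\}$. Let $\eta_k$ be the law of
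\[
(H_1\cap N_J)\times(H_2\cap N_{\Gamma\setminus J}).
\]
It is $\Gamma$-invariant, and it is $N$-invariant already for fixed $\xi$. It is ergodic by Lemma \ref{lem:base} and weak mixing. For finite nonempty $U\subset\Gamma$, the events $U\subset J$ and $U\cap J=\emptyset$ both have probability tending to $1/2$. Hence $\eta_k\to(\mu_1+\mu_2)/2$.
\end{proof}

\section{Poulsen simplices}\label{sec:P}

If $\Gamma$ is IRS-rigid, then $\IRS_*(G)=\IRS(G;N)$ by Proposition \ref{prop:star}. So for such $\Gamma$, Proposition \ref{prop:base} shows that $\IRS_*(G)$ is Poulsen if and only if $\Gamma$ does not have property (T).

\subsection{Nonabelian lamps}

\begin{proof}[Proof of Theorem \ref{thm:P}(a)]
It remains to show that $\IRS_*(G)$ is not Poulsen when $F$ is nonabelian and $\Gamma$ is not IRS-rigid. Choose an ergodic $\nu\ne\delta_1$ in $\IRS_\infty(\Gamma)$, and let $\Lambda$ have law $\nu$.

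Suppose $|\Lambda|\ge3$. Let $\mu$ be the average of $\delta_1$ and the law of $\pi^{-1}(\Lambda)$. The condition $|\pi(H)|\ge3$ is open and invariant, so it holds almost surely for every ergodic IRS close to $\mu$. By Theorem \ref{thm:comm} such an IRS contains a given nontrivial element of $N'$ with probability $1$. For $\mu$ this probability is $1/2$. So $\mu$ is not a limit of ergodic measures.

Suppose $|\Lambda|=2$. Then $\nu$ is atomic, so some involution $a$ has a finite conjugacy class. By Dicman's lemma this class generates a finite normal subgroup. If that subgroup has order at least $3$, the previous case applies to it. Otherwise $a$ is central. Assume that ergodic IRS's $\mu_k$ converge to $\frac23\delta_{N\langle a\rangle}+\frac13\delta_1$.

The event $E=\{a\in H\}$ is $\Gamma$-invariant. Its conditional $\mu_k$-probability given the $N$-invariant sets is thus $G$-invariant, and equals the constant $\mu_k(E)$. The clopen set $B=\{H:H\cap F_1F_a=1\}$ is $N$-invariant. For $1\ne x\in F_1$ the sets $E\cap B$ and $xE\cap B$ are disjoint, because $xax^{-1}a^{-1}$ is a nontrivial element of $F_1F_a$. Therefore $2\mu_k(E)\mu_k(B)\le\mu_k(B)$. This contradicts $\mu_k(E)\to2/3$ and $\mu_k(B)\to1/3$.
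\end{proof}

\subsection{Free products}

As in \cite{Bo15}, we connect two given actions by altering them on a small set. The new difficulty is to keep the lamps commuting.

\begin{proof}[Proof of Theorem \ref{thm:P}(b)]
Let $\Gamma=\Gamma_1*\Gamma_2$ and $F=A$. The group $D_\infty$ is covered by part (a), so we may assume $|\Gamma_1|\ge3$. Let $\mu_1,\mu_2\in\IRS_*(G)$ be ergodic. We approximate their midpoint by ergodic measures.

\smallskip\noindent\emph{Step 1: models for $\mu_i$.}
There is an ergodic probability measure preserving action of $G$ on a space $Y_i$, with stabilizers of law $\mu_i$, which has $N$-invariant sets of arbitrarily small positive measure. To see this, modify the construction of \cite{AGV14}. Sample $H$ from $\mu_i$, and give independent uniform labels in $[0,1]$ to the cosets of $H$ and to the cosets of $NH$. The stabilizer of the resulting configuration is $H$. The label $\theta$ of the coset $NH$ is an $N$-invariant function. Since $NH$ has infinite index, $\{\theta<\delta\}$ meets almost every orbit for every $\delta>0$, while $\{\theta=0\}$ is null. Almost every ergodic component will serve as $Y_i$.

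\smallskip\noindent\emph{Step 2: a new action.}
Choose $N$-invariant sets $E_i\subset Y_i$ of measure in $(0,\delta)$, and put
\[
Y=Y_1\times Y_2,\qquad E=(E_1\times Y_2)\cup(Y_1\times E_2).
\]
Let $\Gamma_j$ act ergodically on a probability space $U_j$: take $\Gamma_j$ itself if it is finite, and a nontrivial Bernoulli shift otherwise. Fix disjoint sets $S_1,S_2\subset U_1$ of equal positive measure whose union is not conull, and a set $S\subset U_2$ which is neither null nor conull. Put $U=U_1\times U_2$ and $B_i=S_i\times S$. Let $Z$ be the disjoint union of
\[
Z_0=E\times U,\qquad Z_1=Y\times B_1,\qquad Z_2=Y\times B_2,
\]
with the product measures, normalized to total mass one.

Define an action $\alpha$ of $G$ on $Z$ as follows. On $Z_i$, for $i=1,2$, the group acts on the coordinate $Y_i$ only. On $Z_0$ it acts on the coordinate $U$, through $G\to\Gamma\to\Gamma_1\times\Gamma_2$. Let $\tau$ be the involution which exchanges the copy of $E\times B_i$ in $Z_i$ with its copy in $Z_0$, for $i=1,2$, and fixes all other points. Set
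\[
\beta(g)=\alpha(g)\quad(g\in F_1\cup\Gamma_1),\qquad \beta(g)=\tau\alpha(g)\tau\quad(g\in\Gamma_2).
\]

We claim that $\beta$ extends to an action of $G$. The group $N\times N$ acts on $Z$ through the coordinate $Y$, commuting with $\tau$. Consider the maps $z\mapsto n(z)z$, where $n:Z\to N\times N$ is measurable and $N\times N$-invariant. They form an abelian group of measure preserving transformations. This group contains $\alpha(F_1)$ and is normalized by $\alpha(\Gamma)$ and by $\tau$. Hence the $\beta(\Gamma)$-conjugates of $\beta(F_1)$ commute. These are the defining relations of $A\wr\Gamma$ as a quotient of $A*\Gamma$, so the claim holds.

\smallskip\noindent\emph{Step 3: $\beta$ is ergodic.}
Let $f$ be a bounded $\beta$-invariant function. Then $f$ is $\alpha(\Gamma_1)$-invariant and $f\circ\tau$ is $\alpha(\Gamma_2)$-invariant. On $Z_0$ we can therefore write $f=p(y,u_2)$ and $f\circ\tau=q(y,u_1)$. These agree when $u_1\notin S_1\cup S_2$, which shows that $p$ does not depend on $u_2$. They also agree when $u_2\notin S$, which shows that $q=p$. So $f=f\circ\tau=p(y)$ on $Z_0$. Each pair of points exchanged by $\tau$ meets $Z_0$, so $f=f\circ\tau$ on all of $Z$. Consequently $f$ is $\alpha$-invariant.

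On $Z_1$ the function $f$ does not depend on $y_1$, by ergodicity of $Y_1$. It equals $p(y)$ on $E_1\times Y_2\times B_1$, so it is a function $f_1(y_2)$ on all of $Z_1$. In the same way $f=f_2(y_1)$ on $Z_2$. Finally $f_1(y_2)=p(y)=f_2(y_1)$ on $E$. By the shape of $E$, the function $f$ is constant.

\smallskip\noindent\emph{Step 4: conclusion.}
The space $Z$ has no atoms, so the orbits of $\beta$ are infinite. By Proposition \ref{prop:star} the law of its stabilizers is an ergodic element of $\IRS_*(G)$. The set $Z_0$ and the support of $\tau$ have measure $O(\delta)$. Hence for each fixed $g$ the maps $\alpha(g)$ and $\beta(g)$ agree off a set of measure $O(\delta)$. As $Z_1$ and $Z_2$ have equal measure, the law of the stabilizers tends to $(\mu_1+\mu_2)/2$ when $\delta\to0$.
\end{proof}

\subsection{A necessary condition for abelian lamps}

Let $F$ be abelian. For $H\le G$ define
\[
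L(H)=\{\gamma\in\pi(H):(1-\gamma)N\subset H\},\qquad K(H)=H\cap L(H).
\]
The group $L(H)$ is the kernel of the action of $\pi(H)$ on $N/(H\cap N)$. The cocycle of $H$ restricts to a homomorphism on $L(H)$, with kernel $K(H)$. So $K(H)$ is normal in $L(H)$. Both maps $K$ and $L$ are $\Gamma$-equivariant and $N$-invariant.

\begin{lemma}\label{lem:half}
Let $\mu\in\IRS(G)$, let $g\in G$, and let $E'$ be an $N$-invariant Borel set. Put $E=\{H:g\in H\}$. Then
\[
\mu\big(E\cap\{\pi(g)\notin L(H)\}\big)\le\mu(E\triangle E').
\]
\end{lemma}
\begin{proof}
Let $\gamma=\pi(g)$ and $B=\{H:(1-\gamma)N\not\subset H\}$. The set on the left is $E\cap B$. Partition $E'\cap B$ into countably many $N$-invariant pieces, on each of which a fixed element $(1-\gamma)n$ lies outside $H$. On such a piece $E$ and $nE$ are disjoint, so $E$ fills at most half of it. Thus $\mu(E\cap E'\cap B)\le\mu(E'\setminus E)$. Now add $\mu(E\setminus E')$.
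\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}(c)]
Let $\Lambda$ have law $\nu\in\IRS_\infty(\Gamma)$. Let $\mu$ be the law of
\[
H_\Lambda=\Big(\sum_{\lambda\in\Lambda}(1-\lambda)N\Big)\rtimes\Lambda .
\]
This subgroup is normalized by $N$, so $\mu\in\IRS_*(G)$. Fix $0\neq x\in F_1$. For $\gamma\in\Gamma$, each of the conditions $\gamma\in H_\Lambda$ and $(1-\gamma)x\in H_\Lambda$ is equivalent to $\gamma\in\Lambda$.

Let $\mu_k\to\mu$ be ergodic measures in $\IRS_*(G)$. Apply Lemma \ref{lem:half} with $g=\gamma$ and $E'=\{(1-\gamma)x\in H\}$. The set $E\triangle E'$ is clopen and $\mu$-null, so
\[
\mu_k\big(\gamma\in H,\ \gamma\notin K(H)\big)\to0 .
\]
Hence the law of $K(H)$ under $\mu_k$ has the same limit as the law of $H\cap\Gamma$, namely $\nu$. It is ergodic because $K$ is $N$-invariant and $\Gamma$-equivariant. It lies in $\IRS_\infty(\Gamma)$ because $K(H)\le\pi(H)$. This proves density.

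If $\Gamma$ had property (T), then by (GW1) all of $\IRS_\infty(\Gamma)$ would be ergodic. It would then be a single point, so $\Gamma$ would be IRS-rigid and $\IRS_*(G)$ would be Bauer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
The group $\Gamma$ is infinite and amenable, so it does not have property (T). By Proposition \ref{prop:base}, $\IRS_*(G)$ has a closed Poulsen face and is not Bauer. The groups $\Z$ and $D_\infty$ are covered by Theorem \ref{thm:P}(a).

Any other $\Gamma$ has a nontrivial subgroup $\Lambda$ of infinite index with finitely many conjugates. Indeed, $\Gamma$ has a normal subgroup $\Z^d$ with $d\ge1$, and we take $\Lambda=\Z^d$ if the index is infinite. If the index is finite, we take a copy of $\Z$ in $\Z^d$ when $d\geq2$, and a nontrivial finite normal subgroup when $d=1$. Since $\Lambda$ is finitely generated, the subgroups containing a conjugate of $\Lambda$ form a clopen invariant set. The average of $\delta_1$ and the uniform measure on the conjugates of $\Lambda$ gives this set mass $1/2$, so it is not a limit of ergodic measures. Now apply Theorem \ref{thm:P}(a) and (c).
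\end{proof}

\subsection{The condition is not sufficient}

We build finite groups $\Delta_1<\Delta_2<\cdots$ with compatible homomorphisms $c:\Delta_n\to\Z/2\Z$. Let $\Delta_1=\langle g\rangle$ have order two, with $c(g)=1$. Given $\Delta_n$, choose a finite family $\cY_n$ of nonempty finite $\Delta_n$-sets, each consisting of six copies of some $\Delta_n$-set, such that:
\begin{itemize}
\item every ergodic IRS of $\Delta_n$ is the law of the stabilizer of a uniform point in some $Y\in\cY_n$;
\item every IRS of $\Delta_n$ is within total variation distance $1/n$ of the stabilizer law of some $Y\in\cY_n$.
\end{itemize}
Put $\Delta_{n+1}=\Z/2\Z\times\prod_{Y\in\cY_n}\Sym(Y)$. Embed $\Delta_n$ using $c$ and its actions on the sets $Y$, and extend $c$ as the first coordinate. Let $\Gamma=\bigcup_n\Delta_n$. This group is not finitely generated, so $\IRS_\infty(\Gamma)=\IRS(\Gamma)$.

\begin{lemma}\label{lem:gammaP}
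$\IRS(\Gamma)$ is Poulsen.
\end{lemma}
\begin{proof}
An IRS restricts to a subgroup by intersection, and $\IRS(\Gamma)$ is the inverse limit of the simplices $\IRS(\Delta_n)$. The group $\Delta_{n+1}$ acts transitively on each $Y\in\cY_n$. So the restriction of a given $\nu\in\IRS(\Gamma)$ to $\Delta_n$ is within $1/n$ of the restriction of an ergodic $\nu_{n+1}\in\IRS(\Delta_{n+1})$. For the same reason, each ergodic $\nu_m\in\IRS(\Delta_m)$ is exactly the restriction of an ergodic $\nu_{m+1}\in\IRS(\Delta_{m+1})$. The limit of such a sequence $(\nu_m)_{m>n}$ is extreme, because all the $\nu_m$ are. As $n\to\infty$ these limits converge to $\nu$.
\end{proof}

\begin{lemma}\label{lem:twelve}
If $g_1,g_2$ are conjugates of $g$ in $\Gamma$, then $g_2=wg_1w^{-1}$ for some product $w$ of twelve conjugates of $g$.
\end{lemma}
\begin{proof}
We work in a sufficiently large $\Delta_{n+1}$, one factor at a time. The factor $\Z/2\Z$, and the factors in which $g$ is trivial, need no argument. In any other factor $\Sym(Y)$ we have $|Y|\ge6$, and $g$ consists of an even number $t\ge2$ of transpositions.

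Call a permutation \emph{small} if it consists of an even number $2s\le t$ of disjoint transpositions, allowing $s=0$. A small permutation is a product of two conjugates of $g$. To see this, apply $(12)(34)=(13)(24)\cdot(14)(23)$ to each of $s$ pairs of transpositions, and add to both factors the same $t-2s$ further disjoint transpositions.

Choose $w$ conjugating $g_1$ to $g_2$ and supported on the union of their supports, which has at most $4t$ points. Multiplying by a transposition of $g_1$ if necessary, assume that $w$ is even. Write $w=r_1r_2$ with $r_i^2=1$ and $r_i$ supported on the same set. If both $r_i$ are odd, split off a transposition from each. In either case $w=r_1'\,r\,r_2'$, where each $r_i'$ consists of an even number, at most $2t$, of disjoint transpositions, and $r$ is trivial or a product of two transpositions. Each of these three factors is a product of two small permutations. (For a $3$-cycle $r$ this uses $|Y|\ge5$.)
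\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}(d)]
Let $G=(\Z/2\Z)\wr\Gamma$, and let $x$ generate $F_1$. Let $G_0$ be the kernel of the homomorphism $G\to\Z/2\Z$ which extends $c$ and sends $x$ to $1$. Then $(\delta_G+\delta_{G_0})/2$ belongs to $\IRS_*(G)=\IRS(G)$. Suppose it is the limit of ergodic measures $\mu_k$.

Since $xg\in G_0$, we have $\mu_k(xg\in H)\to1$. Lemma \ref{lem:half}, applied to $xg$ with $E'=\Sub(G)$, gives
\[
\eps_k:=\mu_k\big(g\notin L(H)\big)\to0 .
\]
Since $g\notin G_0$, the $N$-invariant set $S=\{H:g\in K(H)\}$ therefore has $\mu_k(S)\to1/2$.

Let $\gamma\in\Gamma$. By Lemma \ref{lem:twelve}, $g$ and $\gamma g\gamma^{-1}$ are conjugate under $L(H)$ with probability at least $1-12\eps_k$. As $K(H)$ is normal in $L(H)$, we get $\mu_k(S\triangle\gamma S)\le12\eps_k$. Thus every $G$-translate of $1_S$ lies within $\sqrt{12\eps_k}$ of $1_S$ in $L^2(\mu_k)$. The point of least norm in the closed convex hull of these translates is $G$-invariant, so it is the constant $\mu_k(S)$. Hence $\mu_k(S)(1-\mu_k(S))\le12\eps_k$, a contradiction. Together with Lemma \ref{lem:gammaP} this proves (d).
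\end{proof}

\section{Bauer simplices}\label{sec:B}

\begin{lemma}\label{lem:pair}
Suppose that $A\ne0$ and that there is a $\Gamma$-invariant random pair of subgroups $\Lambda_0\lhd\Lambda$ with $1<[\Lambda:\Lambda_0]<\infty$ and $[\Gamma:\Lambda]=\infty$. Then there is an obstruction.
\end{lemma}
\begin{proof}
Choose a function $x:\Gamma\to\widehat A$ by giving it independent uniform values on the cosets of $\Lambda_0$. The orbit $\Lambda x$ is finite, so it generates a finite group $X$. Almost surely $\Lambda$ does not fix $x$. Choose $w$ uniformly in $[X,\Lambda]\setminus\{0\}$.
\end{proof}

\begin{proposition}\label{prop:B1}
If there is no obstruction, every ergodic $\mu\in\IRS(G)$ with $[\Gamma:\pi(H)]=\infty$ almost surely is $\Gamma$-ergodic.
\end{proposition}
\begin{proof}
The order of $\pi(H)$ is almost surely constant. If it is $1$, apply Lemma \ref{lem:base}. If it is $2$, then $F$ is perfect, by Lemma \ref{lem:pair} for the pair $1\lhd\pi(H)$. So in all remaining cases $H\ge N'$ by Theorem \ref{thm:comm}, and we may assume that $F=A$.

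Let $f$ be a bounded $\Gamma$-invariant Borel function. For $H$ with finitary pair $(\Lambda,X)$, and for $w\in W=[X,\Lambda]$, let $\hat f(H,w)$ be the Fourier coefficient at $w$ of the function $v\mapsto f(H^v)$ on $\widehat W$. These coefficients are square summable in $w$, and $\hat f(\gamma H\gamma^{-1},\gamma w)=\hat f(H,w)$.

Suppose that with positive probability $\hat f(H,w)\ne0$ for some $w\ne0$. Condition on this $\Gamma$-invariant event, and choose $w\ne0$ with probability proportional to $|\hat f(H,w)|^2$. The law of $(\Lambda,X,w)$ is then an obstruction, contrary to assumption. So by Proposition \ref{prop:abelian}, $f$ agrees almost everywhere with its average over $\widehat W$. Hence $f$ is $N$-invariant, and therefore constant.
\end{proof}

\begin{proposition}\label{prop:B2}
If there is an obstruction, $\IRS_*(G)$ is not Bauer.
\end{proposition}
\begin{proof}
Pulling back along $G\to A\wr\Gamma$, we may assume that $F=A$. Let $(\Lambda,X,w)$ be distributed according to an ergodic obstruction. Replacing $w$ by a multiple, assume that it has a fixed prime order $p$. Choose a finite set $Q\subset\Gamma$ and a constant $C$ such that the event
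\begin{equation}\label{eq:event}
Q\subset\Lambda,\qquad w\in[X,Q],\qquad |[X,Q]|\le C
\end{equation}
has probability $\kappa>0$.

Almost surely the support of $w$ meets infinitely many cosets of $\Lambda$. Indeed, put $S=\Lambda\cdot\supp w$, and give the cosets of $\Lambda$ independent uniform labels. The stabilizer of the configuration formed by $\Lambda$, $S$ and the labels is $\Lambda$, so its orbit is infinite. If $S$ consisted of finitely many cosets, the set $\{1\in S\}$ would meet each orbit in a nonempty finite set. This contradicts Poincar\'e recurrence.

Fix $\eps>0$. Let $R\subset\Gamma$ be obtained by retaining each coset of $\Lambda$ independently with probability $\eps$. Let $r$ be multiplication by $1_R$ on $\widehat A^{\,\Gamma}$. It commutes with $\Lambda$, so $(\Lambda,rX)$ is finitary, and $rw\ne0$ almost surely. Pass to an ergodic component of the law of $(\Lambda,X,w,R)$ in which $rw\neq0$, the event $1\in R$ has probability at most $\eps$, and the law of $(\Lambda,X,w)$ is unchanged. Choose a Haar random character $v$ of $[rX,\Lambda]$ and put
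\[
H=\big((rX)^\perp\rtimes\Lambda\big)^v .
\]
The group $G$ acts on the tuples $(\Lambda,X,w,R,v)$, with $N$ translating $v$. This action preserves the measure. It is ergodic, because $N$ has dense image in the group of characters $v$. The subgroup $H$ depends equivariantly on the tuple, so its law $\mu_\eps$ is an ergodic element of $\IRS_*(G)$.

The event $v(rw)=0$ is $\Gamma$-invariant and has probability $1/p$. Let $\mu'_\eps$ be the law of $H$ conditioned on it. Then $\mu'_\eps$ is $\Gamma$-invariant and $\mu'_\eps\le p\mu_\eps$. We have $Q\subset H$ exactly when $Q\subset\Lambda$ and $v$ vanishes on $V=r[X,Q]$. Given $(\Lambda,X,w,R)$ with $Q\subset\Lambda$, this has probability $1/|V|$. Given in addition that $v(rw)=0$, it has probability $p/|V+\langle rw\rangle|$. The second number is at least the first, and it equals $p/|V|$ on the event \eqref{eq:event}. Therefore
\[
\mu'_\eps(Q\subset H)\ge\mu_\eps(Q\subset H)+\kappa/C .
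\]

Let $\eps\to0$ along a sequence for which $\mu_\eps\to\mu$ and $\mu'_\eps\to\mu'$. Then $\mu'\le p\mu$ and $\mu'\neq\mu$. If $1\notin R$ then $F_1\le H$, so $\mu$ and $\mu'$ are supported on subgroups containing $N$. On these subgroups $N$ acts trivially, so $\mu'$ is $G$-invariant. Thus $\mu$ is a limit of ergodic measures which is not ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\Gamma$ does not have property (T), then $\IRS_*(G)$ has a closed Poulsen face and is not Bauer. If there is an obstruction, Proposition \ref{prop:B2} applies. Suppose that $\Gamma$ has property (T) and there is no obstruction. Then $\Gamma$ is finitely generated. By Propositions \ref{prop:star} and \ref{prop:B1}, the extreme points of $\IRS_*(G)$ are exactly its $\Gamma$-ergodic elements. They form a closed set by (GW1).

There is no obstruction if $A=0$, or if $\Gamma$ is IRS-rigid. This gives (a) and half of (b). For the other half, let $\Lambda$ be a nontrivial IRS of infinite index in a residually finite group $\Gamma$. There is a normal subgroup $\Gamma_0$ of finite index such that $\Lambda\not\le\Gamma_0$ with positive probability. Condition on this invariant event and apply Lemma \ref{lem:pair} with $\Lambda_0=\Lambda\cap\Gamma_0$.
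\end{proof}

\section{The Cantor-Bendixson rank of $\Sub(G)$}\label{sec:CB}

In this section $\Gamma$ is virtually polycyclic of Hirsch length $h\ge1$. Every finite index subgroup of $\Gamma$ contains a poly-$\Z$ subgroup of finite index. We bound the rank from above by encoding subgroups as subsets of a poset, and from below by counting submodules.

\subsection{Leading terms}

Let $\N=\{0,1,\dots\}$. For a finite set $C$, order $\N^h\times C$ by declaring $(x,c)\le(x',c')$ if $c=c'$ and $x\le x'$ coordinatewise. By Dickson's lemma every up-set has finitely many minimal elements, so ascending chains of up-sets stabilize.

\begin{lemma}\label{lem:lead}
Let a group $E$ act on $B=\bigoplus_{I}F$ by automorphisms which permute the summands. Suppose that the action on $I$ is given by a surjection onto a poly-$\Z$ group $\Lambda$ of Hirsch length $h\geq0$, acting freely with finitely many orbits. Let $\cP$ be the set of $E$-invariant subgroups of $B$. Then there are a finite set $C$ and a map $\Phi$ from $\cP$ to the up-sets of $\N^h\times C$ such that:
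\begin{enumerate}
\item[(i)] if $U<U'$ is a proper inclusion, then $\Phi(U)\subsetneq\Phi(U')$;
\item[(ii)] if $U\le U'$ and $\Phi(U')\setminus\Phi(U)$ is finite, then $[U':U]<\infty$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] each $U\in\cP$ has finite index in only finitely many $U'\in\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h$. If $h=0$, then $B$ is finite and we take $C=B$, $\Phi(U)=U$.

Let $h\ge1$. Choose $\Lambda_1\lhd\Lambda$ with $\Lambda/\Lambda_1\cong\Z$. Let $E_1$ be the preimage of $\Lambda_1$, and let $t\in E$ generate $E/E_1$. Write $B=\bigoplus_{j\in\Z}B_j$, where $tB_j=B_{j+1}$ and each $B_j$ is the sum over finitely many $\Lambda_1$-orbits. Put $B^k=B_{-k}\times\dots\times B_0$. The inductive hypothesis applies to the action of $E_1$ on each $B^k$. Let $\Phi_1$ be the map it provides for $B_0$.

For $U\in\cP$ let $L_k(U)$ be the projection of $U\cap B^k$ to $B_0$. These are $E_1$-invariant subgroups which increase with $k$, and they stabilize by (i) for $\Phi_1$. For $k\ge1$ the kernel of the projection is $t^{-1}(U\cap B^{k-1})$. So for $U\le U'$ induction on $m$ gives $[U'\cap B^m:U\cap B^m]=\prod_{k\le m}[L_k(U'):L_k(U)]$. Every finite subset of $B$ is moved into some $B^m$ by a power of $t$. Therefore
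\begin{equation}\label{eq:index}
[U':U]=\prod_{k\ge0}[L_k(U'):L_k(U)]\qquad\text{in }\N\cup\{\infty\}.
\end{equation}
Define $\Phi(U)=\{(k,y):k\in\N,\ y\in\Phi_1(L_k(U))\}$. This is an up-set. Properties (i) and (ii) follow from \eqref{eq:index} and the same properties of $\Phi_1$.

For (iii), let $L_k(U)$ be constant for $k\ge k_0$, and let $[U':U]<\infty$. If $L_k(U')\ne L_k(U)$ for one $k\ge k_0$, the same holds for all larger $k$, which contradicts \eqref{eq:index}. It follows that the element of $\cP$ generated by $U$ and $U'\cap B^{k_0}$ has the same groups $L_k$ as $U'$. By \eqref{eq:index} it equals $U'$. So $U'$ is determined by $U'\cap B^{k_0}$, and by induction there are finitely many possibilities for this intersection.
\end{proof}

The next lemma counts the standard pairs of Sturmfels, Trung and Vogel \cite{STV95}.

\begin{lemma}\label{lem:ordinal}
For $h\ge1$ one can attach to each down-set $D\subset\N^h\times C$ an ordinal $\rho(D)<\omega^h$ so that $D'\subset D$ implies $\rho(D')\le\rho(D)$, with strict inequality if $D\setminus D'$ is infinite.
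\end{lemma}
\begin{proof}
A \emph{flat} of dimension $|J|$ is a set $(x+\N^J)\times\{c\}$, where $J\subset\{1,\dots,h\}$ and $x_j=0$ for $j\in J$. A flat properly contained in another has smaller dimension. The set $D$ is the union of the maximal flats contained in it. These are finite in number. Indeed, let $R$ exceed all coordinates of the minimal elements of the complement of $D$. A flat in $D$ with $x_i\ge R$ can be enlarged within $D$ in direction $i$.

Let $d_j(D)$ be the number of maximal flats of dimension $j$, and put
\[
\rho(D)=\omega^{h-1}d_h(D)+\dots+\omega\, d_2(D)+d_1(D).
\]
Let $D'\subset D$. If they have the same maximal flats of positive dimension, then $D\setminus D'$ is finite and $\rho(D')=\rho(D)$. Otherwise let $j\ge1$ be the largest dimension in which their maximal flats differ. A maximal $j$-flat of $D'$ is maximal in $D$, since the maximal flats of $D$ of larger dimension lie in $D'$. So $d_j(D')<d_j(D)$, and $\rho(D')<\rho(D)$.
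\end{proof}

\begin{proposition}\label{prop:upper}
If $[\Gamma:\pi(H)]<\infty$, then $H\notin\Sub(G)^{(\omega^h)}$.
\end{proposition}
\begin{proof}
Choose a finitely generated $E\le H$ such that $\pi(E)$ is poly-$\Z$ of finite index in $\Gamma$. Apply Lemma \ref{lem:lead} to the conjugation action of $E$ on $N$. For $K\ge E$ let $D_K$ be the complement of $\Phi(K\cap N)$, and put
\[
r(K)=\rho(D_K)+[\Gamma:\pi(K)]<\omega^h .
\]
By (i), $\cP$ satisfies the ascending chain condition. So $K\cap N$ is generated by finitely many $E$-orbits, and $K$ is finitely generated. Hence the subgroups containing $K$ form a neighbourhood of $K$.

Let $K'$ properly contain $K$. If $\pi(K')\ne\pi(K)$, then $r(K')<r(K)$. If $\pi(K')=\pi(K)$, then $K'=K(K'\cap N)$. By (iii), for all but finitely many such $K'$ the index of $K\cap N$ in $K'\cap N$ is infinite. For these $K'$, (ii) and Lemma \ref{lem:ordinal} give $r(K')<r(K)$. Thus $r<r(K)$ on a punctured neighbourhood of $K$. By transfinite induction, $K\notin\Sub(G)^{(r(K)+1)}$ for every $K\ge E$. Take $K=H$.
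\end{proof}

\subsection{Chains of submodules}

Let $\Lambda\le\Gamma$ be poly-$\Z$ of finite index $k$, and let $p$ be a prime dividing $|F|$. Put $M=\F_p[\Gamma]$, a free left $\F_p[\Lambda]$-module of rank $k$. Let $\cM\subset\Sub(M)$ be the space of its $\F_p[\Lambda]$-submodules. By the theorem of Jategaonkar \cite{Ja74} and Roseblade \cite{Ro76}, finitely generated abelian-by-polycyclic groups are residually finite. Applied to $(M/U)\rtimes\Lambda$, this shows that each $U\in\cM$ is the intersection of a decreasing sequence of submodules of finite index. The next lemma is a form of the argument in \cite[\S3]{Co11}.

\begin{lemma}\label{lem:chain}
If $U\in\cM$ is contained in every term of a strictly descending sequence $(J_\beta)_{\beta<\omega\alpha}$ in $\cM$, then $U\in\cM^{(\alpha)}$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. The cases of zero and of limit ordinals are immediate. Suppose the sequence has length $\omega(\alpha+1)=\omega\alpha+\omega$, and let $M_0\supset U$ be a submodule of finite index. The sequence $J_\beta+M_0$ is constant on each of finitely many intervals. On each of these intervals $J_\beta\cap M_0$ is strictly descending. After deleting the first term of each interval, we obtain a strictly descending sequence between $M_0$ and $U$, again of length $\omega\alpha+\omega$. Its term $U'$ of index $\omega\alpha$ satisfies $U\subsetneq U'\subset M_0$, and $U'\in\cM^{(\alpha)}$ by induction. As $M_0$ decreases to $U$, the submodules $U'$ converge to $U$.
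\end{proof}

\begin{lemma}\label{lem:length}
For every poly-$\Z$ group $\Lambda$ of Hirsch length $h\ge0$, the ring $R=\F_p[\Lambda]$ has a descending sequence of left ideals $(J_\beta)_{\beta\le\omega^h}$ in which each $J_\beta/J_{\beta+1}$ is the trivial module $\F_p$.
\end{lemma}
\begin{proof}
For $h=0$ take $\F_p\supset0$. For $h\ge1$ choose $\Lambda_1\lhd\Lambda$ with quotient $\langle t\rangle\cong\Z$, and take such a sequence $(I_\beta)$ for $\Lambda_1$. Since $R$ is free as a right $\F_p[\Lambda_1]$-module, $RI_\beta/RI_{\beta+1}\cong\F_p[t,t^{-1}]$. For $\beta<\omega^{h-1}$ and $i\in\N$, let $J_{\omega\beta+i}$ be the preimage of the ideal generated by $(t-1)^i$. Put $J_{\omega^h}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CB}]
By Proposition \ref{prop:upper} and Lemma \ref{lem:kernel},
\[
\Sub(G)^{(\omega^h)}\subset\{H:[\Gamma:\pi(H)]=\infty\}\subset\cK(G)\subset\Sub(G)^{(\omega^h)} .
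\]
This identifies the perfect kernel and shows that $r_{CB}(G)\le\omega^h$.

Concatenating $k$ copies of the sequence of Lemma \ref{lem:length} gives a strictly descending sequence in $\cM$ of length $\omega^hk=\omega\cdot(\omega^{h-1}k)$. By Lemma \ref{lem:chain}, $0\in\cM^{(\omega^{h-1}k)}$. An element of order $p$ in $F$ gives a $\Gamma$-equivariant embedding of $M$ in $N$, and $U\mapsto U\rtimes\Lambda$ is then a continuous injection $\cM\to\Sub(G)$. Hence $\Lambda\in\Sub(G)^{(\omega^{h-1}k)}$. But $\Lambda\notin\cK(G)$, so $r_{CB}(G)>\omega^{h-1}k$. The index $k$ of $\Lambda$ can be taken arbitrarily large. Therefore $r_{CB}(G)=\omega^h$.
\end{proof}

\end{document}
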